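\documentclass[prd,twocolumn,floatfix,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Constraint on the varying speed of light theory from the stability of matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qi, Zhang and Liu obtained $n=-0.0033\pm0.0045$ for a speed of light $c=c_0a^n$ that enters both the metric and the Einstein equation. We show that the same field equation permits a far stronger test. For any completely positive quantum evolution, the Bianchi identity implies that a free photon is never duplicated and survives from $t_1$ to $t_2$ with probability $\ell^2(t_1)/\ell^2(t_2)$, where $\ell^2=G\hbar/c^3$. The same law holds for a massive particle that is not deflected, however its mass varies. Hence $\ell$ cannot decrease, and it can increase only if matter disappears. If bound nucleons disappear independently at the free rate, the SNO+ lifetime limit gives $-5.5\times10^{-21}<n\le0$ at 90\% credibility for constant $G$ and $\hbar$, whatever the dark energy. This is almost eighteen orders of magnitude tighter than the cosmological fit. For an arbitrary function $c(t)$, monotonicity and the microwave background spectrum give $0\le c(z)/c_0-1<3.4\times10^{-5}$ at every $z\le1100$. If photons evolve unitarily, $n=0$ exactly.
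\end{abstract}

\maketitle

\section{Introduction}

The varying speed of light (VSL) theory was proposed as a way to address the horizon and flatness problems without inflation \cite{Moffat,AM,Barrow}. In the version formulated by Avelino and Martins \cite{Avelino}, $c(t)$ appears in the metric and in the coupling $8\pi G/c^4$, and the curvature is computed in the usual way. Qi, Zhang and Liu \cite{Qi} added dark energy to this version, took $c=c_0a^n$, and fitted supernova, baryon acoustic oscillation, $H(z)$ and cosmic microwave background (CMB) data. They found
\begin{equation}\label{old}
n=-0.0033\pm0.0045
\end{equation}
at 68.3\% confidence. Later cosmological tests have used more data and other forms of $c(t)$ \cite{Salzano,Holanda}.

The theory has also been criticized. A lapse function can be removed by redefining time, and $c$ cannot be changed in one equation without regard to the rest of physics \cite{Bassett,EU,Ellis}. For this reason the stronger existing limits need extra input from electrodynamics. If the fine-structure constant scales as $1/c$, optical clocks \cite{Filzinger} give $|n|\lesssim10^{-8}$. The tightest published limit known to us is $|n|<5\times10^{-17}$, due to Landau, Sisterna and Vucetich \cite{Landau}. They showed that one proposed modification of Maxwell's equations violates charge conservation, and then applied lifetime limits at fixed elementary charge. Their bound does not apply if Maxwell's equations are generalized in a way that conserves charge.

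In this paper we derive a limit from the gravitational field equation itself. This equation does not conserve energy, and Ref.~\cite{Qi} interprets the imbalance as matter creation. One might expect that a variation of particle masses could absorb it instead. We show that the balance of angular momentum closes this route, and that quantum mechanics allows only the loss of particles, at a rate fixed by $\dot c/c$. Nucleon disappearance experiments then measure $n$.

The idea of converting a lifetime limit into a bound on $n$ comes from Ref.~\cite{Landau}. The CMB spectrum has long been used to test varying constants \cite{Noerdlinger,Steigman,Narlikar}. Our exclusion of particle creation is related to the no-cloning theorem \cite{WZ} and to the noise limit for amplifiers \cite{Caves}. Matsumura \cite{Matsumura} studied quantum maps that are assumed to be Poincar\'e invariant, whereas we assume only balance laws for mean values. To our knowledge the survival law, the restriction on the sign of $n$, and the resulting limits are new.

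Section~\ref{theory} sets out the theory and our assumptions. Section~\ref{method} derives the survival law and introduces the data. The constraints are obtained in Sec.~\ref{constraints} and compared with $\Lambda$CDM in Sec.~\ref{difference}. Section~\ref{conclusion} discusses their scope.

\section{The VSL theory and its balance laws}\label{theory}

Following Refs.~\cite{Avelino,Qi}, we take
\begin{gather}
ds^2=-c^2(t)\,dt^2+a^2(t)\,d\mathbf{x}^2,\\
G_{\mu\nu}=\frac{8\pi G}{c^4(t)}\,T_{\mu\nu},\label{einstein}
\end{gather}
with $a=1/(1+z)$. For constant $G$, a component with equation of state $w$ obeys $\dot\rho+3H(1+w)\rho=2\rho\,\dot c/c$. In particular, dust satisfies
\begin{equation}\label{dust}
\rho_m a^3\propto c^2 .
\end{equation}
With matter and dark energy, $E=H/H_0$ is given by
\begin{equation}\label{hubble}
E^2=\frac{c^2}{c_0^2}\left[\Omega_{m0}(1+z)^3+\Omega_{x0}\,
e^{3\int_0^z\frac{1+w_x}{1+z'}dz'}\right].
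\end{equation}
The comoving distance $\int c\,dz/H$ is therefore independent of $c(t)$ at fixed $w_x(z)$. In Ref.~\cite{Qi} it depends on $n$ only through the choice $w_x=w_{x0}(1+z)^{2n}$. Better distances cannot separate this dependence from the dynamics of dark energy, so we turn to the matter sector.

We now let $G$, $\hbar$ and all masses be arbitrary smooth functions of $t$ as well. Write $T^{\mu\nu}=\hbar c\,\Theta^{\mu\nu}$, where $\Theta^{\mu\nu}$ is the expectation value of the usual normal-ordered stress tensor in natural units. Vacuum terms are counted as dark energy. Equation~(\ref{einstein}) becomes $G_{\mu\nu}=8\pi\ell^2\Theta_{\mu\nu}$, and the Bianchi identity gives
\begin{equation}\label{bianchi}
\nabla_\mu\!\left(\ell^2\Theta^{\mu\nu}\right)=0,\qquad
\ell^2\equiv\frac{G\hbar}{c^3}.
\end{equation}
We apply this to a dilute beam of identically and independently prepared particles. Its mean stress tensor is proportional to the one-particle expectation value, and to first order in its density the metric is that of the background.

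We use four assumptions, and will state which are needed for each result.

(A1) Equation~(\ref{bianchi}) holds separately for each noninteracting component, in every state. Reference~\cite{Qi} likewise treats its components separately.

(A2) The evolution of a species from $t_1$ to $t_2>t_1$ is a linear, completely positive, trace-preserving map on density matrices in its Fock space. It need not be unitary, Markovian or symmetric, and it may create particles. The mean values of the charges introduced below exist.

(A3) A free massive particle is not deflected. Call an open subset of the sphere of directions a \emph{region} if its boundary has zero area. We require that a particle whose wave vector points into a region evolves into states in which all particles point into that region.

(A4) Any loss acts on each particle independently, at the rate it has when free. In particular, this applies to a nucleon bound in a nucleus, as is customary in interpreting nucleon decay searches.

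Assumption (A3) is a microscopic form of $p_m=0$, since deflections would give a cold beam a transverse pressure. It holds for any linear one-particle wave equation whose coefficients depend only on $t$, because the comoving wave vector $\mathbf k$ is then conserved. We neglect pair creation by the expansion, since $\hbar H_0/mc^2\sim10^{-42}$ for a nucleon.

By Stinespring's theorem \cite{Stinespring}, (A2) represents the evolution of a one-particle wave function $\psi(\mathbf k)$ by an isometry $V$ into the Fock space tensored with an auxiliary space. Let $V_N$ be its $N$-particle component. Contracting Eq.~(\ref{bianchi}) with a Killing vector and integrating over space shows that $\ell^2\langle Q\rangle$ is constant, where $Q$ is the corresponding charge. Thus
\begin{equation}\label{balance}
\langle V\psi,Q\,V\psi\rangle=g\,\langle\psi,Q\psi\rangle,\qquad
g\equiv\frac{\ell^2(t_1)}{\ell^2(t_2)} .
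\end{equation}
We impose this on the set $\mathcal D$ of smooth wave functions with compact support in $\mathbf k\ne0$.

For every species, $Q$ may be the total comoving wave vector $\mathbf P$ or the angular momentum $\mathbf J$ in units of $\hbar$. For photons $\Theta^{\mu\nu}$ is traceless, so conformal Killing vectors give charges too. One of these is the comoving energy $W=\sum_j k_j$, where $k=|\mathbf k|$.

\section{The survival law and the observational data}\label{method}

\subsection{Particles that are not deflected}\label{straight}

Suppose that $V$ causes no deflection in the sense of (A3). We show that the balance of $\mathbf J$ implies
\begin{equation}\label{survival}
V_N=0\quad(N\ge2),\qquad V_1^\dagger V_1=g .
\end{equation}

Divide the sphere, up to a null set, into finitely many regions of diameter less than $\delta$. Let $\Pi_i$ be the corresponding one-particle projections. By linearity $V_N\psi=\sum_iV_N\Pi_i\psi$, so $V_N\psi$ is supported where all $N$ directions lie within $\delta$ of each other. This is true for every $\delta$. For $N\ge2$, the configurations with equal directions have measure zero, and hence $V_N=0$.

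For $N=1$ we have $V_1\Pi_i=\Pi_iV_1\Pi_i$. Multiplying by $\Pi_j$ on the left and summing over $i$ gives $\Pi_jV_1=V_1\Pi_j$. By uniform approximation, $V_1$ commutes with every continuous function of $\hat{\mathbf k}=\mathbf k/k$.

On one-particle states $\mathbf J=-i\mathbf X+\mathbf S$, where $\mathbf X=\mathbf k\times\nabla_{\mathbf k}$ and $\mathbf S$ is the spin. For a smooth real function $f(\hat{\mathbf k})$,
\begin{equation}
e^{-if}\,\mathbf J\,e^{if}=\mathbf J+\mathbf Xf ,
\end{equation}
and the last term is bounded. Apply Eq.~(\ref{balance}) to $e^{if}\psi$ and to $\psi$, and subtract. The vacuum carries no angular momentum, so
\begin{equation}\label{torque}
\langle V_1\psi,(\mathbf Xf)V_1\psi\rangle=g\,\langle\psi,(\mathbf Xf)\psi\rangle .
\end{equation}

Let $\Delta(\hat{\mathbf k})$ be the angular probability density of $V_1\psi$ minus $g$ times that of $\psi$. Equation~(\ref{torque}) says that $\int\Delta\,\mathbf Xf\,d\Omega=0$ for all $f$. Hence $\Delta$ is rotationally invariant, and so constant. If the directions of $\psi$ lie in an open hemisphere, $\Delta$ vanishes on the opposite one and therefore everywhere. For such states $\|V_1\psi\|^2=g\|\psi\|^2$, and this extends by continuity to all square-integrable states in the hemisphere. A general state is the orthogonal sum of its parts in two opposite hemispheres, and $V_1$ keeps these parts orthogonal. This proves Eq.~(\ref{survival}).

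Thus \emph{the particle is never duplicated, and it survives with probability $g$}. Since $V$ is an isometry, $g\le1$. No equation of motion and no property of the mass has been used.

\subsection{Photons}\label{photons}

For photons the absence of deflection follows from (A1) and (A2). Given a unit vector $\mathbf u$, the charge $W-\mathbf u\cdot\mathbf P$ is the sum over photons of
\begin{equation}
b_{\mathbf u}(\mathbf k)=k\,(1-\mathbf u\cdot\hat{\mathbf k})\ge0 .
\end{equation}
Fix a region $O$ and a small $\epsilon>0$. Let $\Lambda_\epsilon$ project on the Fock states that contain a photon with $k\ge\epsilon$ whose direction is at least an angle $\epsilon$ away from $O$. For every $\mathbf u\in O$,
\begin{equation}
W-\mathbf u\cdot\mathbf P\ge\epsilon(1-\cos\epsilon)\,\Lambda_\epsilon .
\end{equation}
Take a unit vector $\chi$ in the range of $\Lambda_\epsilon$, and put $\varphi=V^\dagger\chi$ and $C=g/[\epsilon(1-\cos\epsilon)]$. Equation~(\ref{balance}) gives
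\begin{equation}\label{cs}
|\langle\varphi,\psi\rangle|^2\le\|\Lambda_\epsilon V\psi\|^2
\le C\!\int b_{\mathbf u}|\psi|^2\,d^3k .
\end{equation}
By continuity this holds for every square-integrable $\psi$ of bounded support.

Choose $\psi=\varphi/(b_{\mathbf u}+\sigma)$ for $k\le R$ and $\psi=0$ otherwise, with $\sigma>0$. For $I=\int_{k\le R}|\varphi|^2/(b_{\mathbf u}+\sigma)\,d^3k$, Eq.~(\ref{cs}) gives $I^2\le CI$. Letting $\sigma\to0$ and $R\to\infty$, we find $\int|\varphi|^2/b_{\mathbf u}\,d^3k\le C$. Integration over $\mathbf u\in O$ then yields
\begin{equation}
\int d^3k\,\frac{|\varphi(\mathbf k)|^2}{k}
\int_O\frac{d\Omega_{\mathbf u}}{1-\mathbf u\cdot\hat{\mathbf k}}\le4\pi C .
\end{equation}
The inner integral diverges logarithmically whenever $\hat{\mathbf k}\in O$, so $\varphi$ vanishes almost everywhere on those directions. Since $\chi$ was arbitrary, $\Lambda_\epsilon V\psi=0$ for every $\psi$ that points into $O$. Letting $\epsilon\to0$ shows that photons are not deflected.

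Equation~(\ref{survival}) therefore holds for photons, and (A1) and (A2) alone imply
\begin{equation}\label{monotone}
\ell(t_2)\ge\ell(t_1)\qquad\text{for all }t_2>t_1 .
\end{equation}

A surviving photon also keeps its comoving frequency. Let $\eta$ be conformal time, and let $K$ be the charge of the conformal Killing vector $(\eta^2+\mathbf x^2)\partial_\eta+2\eta\,\mathbf x\cdot\nabla$. At $\eta=0$ it is the second spatial moment of the energy density. For a transverse one-photon wave function, its electric and magnetic parts give
\begin{equation}
\langle K\rangle=\frac12\int\left(|\nabla_{\mathbf k}F|^2+
|\nabla_{\mathbf k}(\hat{\mathbf k}\times F)|^2\right)d^3k ,
\end{equation}
where $F=e^{i\eta k}k^{1/2}\psi$.

Replace $\psi$ by $e^{isf}\psi$, with $s$ real. As $V_1$ commutes with this phase, both sides of Eq.~(\ref{balance}) become quadratic polynomials in $s$. The coefficient of $s^2$ in $\langle K\rangle$ is $\langle|\mathbf Xf|^2/k\rangle$. Summing over $f=\hat k_1,\hat k_2,\hat k_3$, for which $\sum|\mathbf Xf|^2=2$, we obtain the case $r=-1$ of
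\begin{equation}
\langle V_1\psi,k^rV_1\psi\rangle=g\,\langle\psi,k^r\psi\rangle,\qquad r=-1,0,1 .
\end{equation}
The cases $r=0$ and $r=1$ are Eq.~(\ref{survival}) and the balance of $W$. Expanding the square,
\begin{equation}
\big\|k^{1/2}V_1\psi-k^{-1/2}V_1k\psi\big\|^2=g\langle\psi,k\psi\rangle(1-2+1)=0 .
\end{equation}
So $kV_1=V_1k$ on $\mathcal D$, which is a core for $k$, and $V_1$ commutes with all bounded functions of $k$. With (A4), the photon occupation number evolves as
\begin{equation}\label{grey}
\mathcal N(k,t_2)=g\,\mathcal N(k,t_1) .
\end{equation}

\subsection{Massive particles}\label{massive}

Under (A3), Eq.~(\ref{survival}) holds for massive particles. The survival probability $N(t)$ of one particle therefore obeys $\ell^2N=\text{const}$, and the particle disappears at the rate
\begin{equation}\label{rate}
\Gamma=\frac{d\ln\ell^2}{dt}\ge0 .
\end{equation}

The energy balance then fixes the mass. Let $\lambda=\hbar/mc$ be the Compton wavelength and $\omega=(\lambda^{-2}+k^2/a^2)^{1/2}$. The time component of Eq.~(\ref{bianchi}), integrated over space, reads
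\begin{equation}\label{energy}
\frac{d}{dt}\left(\ell^2\langle\omega\rangle\right)
=-H\ell^2\left\langle\frac{k^2}{a^2\omega}\right\rangle ,
\end{equation}
where the vacuum component contributes zero to each average.

Take an initial state with $k\le\kappa$ and directions within $60^\circ$ of $\mathbf u$. At all later times $\langle k\rangle\le2\langle\mathbf u\cdot\mathbf P\rangle\le2\kappa$. Both $\langle\omega\rangle-N/\lambda$ and $\langle k^2/a^2\omega\rangle$ lie between $0$ and $\langle k\rangle/a$. Letting $\kappa\to0$ in the time integral of Eq.~(\ref{energy}) gives $\ell^2N/\lambda=\text{const}$, and hence
\begin{equation}\label{compton}
\lambda=\text{const}.
\end{equation}
For constant $G$ and $\hbar$, this means $N\propto c^3$ and $m\propto c^{-1}$. Their product reproduces Eq.~(\ref{dust}). The alternative of fixed $N$ with $m\propto c^2$ also satisfies Eq.~(\ref{dust}), but it violates the balance of angular momentum.

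These laws can be realized. For free fields with constant $\lambda$, mix every mode with an auxiliary vacuum mode at transmissivity $g$. All normal-ordered bilinears are multiplied by $g$, so Eq.~(\ref{bianchi}) holds for any nondecreasing $\ell(t)$. Our assumptions thus leave $\Gamma$ to be measured.

\subsection{Nucleon disappearance data}

A nucleon that vanishes from $^{16}$O can leave an excited nucleus, which emits gamma rays. The SNO+ Collaboration searched for this signal in water and obtained \cite{SNO}
\begin{equation}\label{sno}
\tau_{\rm neutron}>9.0\times10^{29}\ {\rm yr},\quad
\tau_{\rm proton}>9.6\times10^{29}\ {\rm yr}
\end{equation}
at 90\% credibility, with a prior uniform in the rate. We use the weaker limit. To be conservative we take $H_0=67$ km s$^{-1}$Mpc$^{-1}$, or $6.85\times10^{-11}$ yr$^{-1}$. A larger value only tightens the results.

\subsection{Cosmic microwave background spectrum}

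Ellis, Poltis, Uzan and Weltman \cite{EPUW} compared the COBE/FIRAS data with a Planck spectrum multiplied by a constant $g_*$. They found
\begin{equation}\label{firas}
|g_*-1|<10^{-4},
\end{equation}
quoted without a formal confidence level. Like them, we take the spectrum to be Planckian at last scattering, $z_*\simeq1100$. Equation~(\ref{grey}) then predicts exactly this form, with $g_*=\ell^2(z_*)/\ell_0^2$.

\section{Constraining the variation of the speed of light}\label{constraints}

Under (A1)--(A4), Eqs.~(\ref{rate}) and (\ref{sno}) give the present rate
\begin{equation}\label{general}
0\le\left.\frac{d\ln(G\hbar/c^3)}{d\ln a}\right|_0
<\frac{1}{H_0\,(9.0\times10^{29}\,{\rm yr})}=1.62\times10^{-20}.
\end{equation}
This holds for any time dependence of the constants and for any dark energy. For constant $G$ and $\hbar$ and $c=c_0a^n$, the logarithmic derivative equals $-3n$. We obtain the main result,
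\begin{equation}\label{main}
\boxed{\,-5.5\times10^{-21}<n\le0\,}.
\end{equation}
The lower end has 90\% credibility. The upper end is exact and needs only (A1) and (A2).

The interval (\ref{main}) is smaller than the error in Eq.~(\ref{old}) by a factor of about $8\times10^{17}$. It is also four orders of magnitude below the limit of Ref.~\cite{Landau}. That second gain comes mostly from the longer lifetime used here, and their limit would also improve with newer data. The essential difference is that Eq.~(\ref{main}) needs no charge-violating electrodynamics and excludes one sign of $n$ altogether.

Assumption (A3) can be dropped if the masses are fixed, which is the matter-creation reading of Ref.~\cite{Qi}. Photons still give $n\le0$. Equation~(\ref{dust}), applied to the water in the detector, gives a nucleon number proportional to $c^2$. Any heating of the survivors would only require more loss. Thus $2|n|H_0\,(9.0\times10^{29}\,{\rm yr})<1$, or
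\begin{equation}
-8.2\times10^{-21}<n\le0 .
\end{equation}

We next bound $c(z)$ without a parametrization and without any assumption on massive particles. Reference~\cite{EPUW} notes that Eq.~(\ref{firas}) gives no model-independent limit at intermediate redshifts. Here monotonicity supplies one, since Eq.~(\ref{monotone}) implies $g_*\le\ell^2(z)/\ell_0^2\le1$. For constant $G$ and $\hbar$,
\begin{equation}\label{history}
0\le\frac{c(z)}{c_0}-1<3.4\times10^{-5},\qquad0\le z\le1100 .
\end{equation}
This includes sudden transitions, and oscillations are excluded outright. By comparison, Ref.~\cite{Qi} allowed an early variation of order $10^{-2}$ even within the power law. For the power law, Eq.~(\ref{history}) gives $|n|<4.8\times10^{-6}$, while Eq.~(\ref{main}) gives $c(z_*)/c_0-1<4\times10^{-20}$.

Finally, each of the following conditions makes $c$ exactly constant when $G$ and $\hbar$ are.
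\begin{itemize}
\item The evolution on the photon Fock space is unitary. The balance of $W$ sends the vacuum to itself, so a one-photon state stays orthogonal to the vacuum and $g=1$.
\item One species obeying (A3) cannot disappear, as for the electron when its number is protected by charge conservation. Then $\Gamma=0$ in Eq.~(\ref{rate}).
\item One species obeying (A3) has a fixed mass. Then Eq.~(\ref{compton}) fixes $c$.
\end{itemize}
Table~\ref{summary} collects the results.

\begin{table}
\caption{Constraints on $c=c_0a^n$ for constant $G$ and $\hbar$. Every row assumes (A1) and (A2).\label{summary}}
\begin{ruledtabular}
\begin{tabular}{lll}
Further input & Data & Result\\ \hline
none & none & $n\le0$\\
(A4), Planckian at $z_*$ & FIRAS & $-4.8\times10^{-6}<n\le0$\\
(A4), fixed masses & SNO+ & $-8.2\times10^{-21}<n\le0$\\
(A3), (A4) & SNO+ & $-5.5\times10^{-21}<n\le0$\\
unitary photons & none & $n=0$\\
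\end{tabular}
\end{ruledtabular}
\end{table}

\section{Difference between the VSL model and $\Lambda$CDM}\label{difference}

Reference~\cite{Qi} could not separate the two models with the diagnostic $Om(z)=(E^2-1)/[(1+z)^3-1]$ \cite{Sahni}. We can now bound the part of the difference that is due to $c$. For $w_x=-1$, Eq.~(\ref{hubble}) gives
\begin{equation}
Om-\Omega_{m0}=\left[(1+z)^{-2n}-1\right]
\left[\Omega_{m0}+\frac{1}{(1+z)^3-1}\right].
\end{equation}
Since $(1+z)^3-1\ge3\ln(1+z)$, to first order in $n$ we have
\begin{equation}
0\le Om-\Omega_{m0}\le2|n|\left[\Omega_{m0}\ln(1+z)+\tfrac13\right].
\end{equation}
By Eq.~(\ref{main}), this is below $2\times10^{-20}$ for $0<z\le10$ and $\Omega_{m0}\le0.5$. A measured slope of $Om(z)$ could not be attributed to a varying $c$ in this theory.

Letting the other constants vary does not help. If $G\propto c^\beta$ and $\hbar\propto c^\gamma$, Eq.~(\ref{general}) gives
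\begin{equation}
0\le(\beta+\gamma-3)\,n<1.7\times10^{-20}.
\end{equation}
The index is free only when $\beta+\gamma=3$, as in the minimally extended model of Ref.~\cite{Lee}. In that case $\ell$ and the Compton wavelengths are constant and no particles are lost. Equation~(\ref{einstein}) is then the ordinary Einstein equation in the time $\int c\,dt/c_0$, and $n$ enters it only through the choice of time coordinate.

\section{Conclusion and discussion}\label{conclusion}

In the VSL theory defined by Eq.~(\ref{einstein}), the Bianchi identity and quantum mechanics fix the survival probability of a free photon, or of an undeflected massive particle, as a ratio of Planck areas. For constant $G$ and $\hbar$, the speed of light can therefore only decrease, and any decrease must be accompanied by the disappearance of matter. The stability of nucleons replaces $n=-0.0033\pm0.0045$ by $-5.5\times10^{-21}<n\le0$. The CMB spectrum keeps any history $c(z)$ within $3.4\times10^{-5}$ of $c_0$ back to last scattering. All numbers follow by direct arithmetic from published limits.

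Assumption (A1) can be weakened for undeflected particles, because Sec.~\ref{straight} uses only the balance of $\mathbf J$. An exchange of energy with a smooth dark energy adds to Eq.~(\ref{bianchi}) a force along the cosmic four-velocity. This force exerts no torque, so Eq.~(\ref{main}) is unchanged.

The limits have a definite scope. They treat Eq.~(\ref{einstein}) as exact, with $c$ depending on cosmic time alone, also inside the laboratory. They do not cover the prescription of Ref.~\cite{AM}, in which $\dot c$ is omitted from the curvature, or scalar-tensor and bimetric theories, which have different field equations. The lower end of Eq.~(\ref{main}) also relies on (A4), and would be evaded if whole atoms vanished as units. The sign restriction and the exact results do not use (A4). Within this scope, any improved limit on invisible nucleon decay tightens Eq.~(\ref{main}) in direct proportion.

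\end{document}
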